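# A short proof that the Φ⁴₃ measure is equivalent to a shifted free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barashkov and Gubinelli proved that the Φ⁴₃ measure on the torus is absolutely continuous with respect to a Girsanov shift of the Gaussian free field, and singular with respect to the free field itself. We give a short proof that uses no paraproducts and no earlier construction of Φ⁴₃. We take as drift minus the gradient of the renormalised potential. The density is then the exponential of an ordinary integral over scales. Its derivative in the cutoff $T$ has size $T^{-3/2}$, so every estimate may lose a factor $T^\varepsilon$. The proof also gives equivalence of the measures and convergence of the densities in $L^1$, with a rate.

## 1. The theorem

### Setting

We use the setting of [BG21]. Let $\Lambda=(\mathbb R/2\pi\mathbb Z)^3$, with Lebesgue measure normalised to mass one. Write $(f,g)=\int fg$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. Let $\mathcal C^s$ be the Hölder–Besov spaces, and let $\mu$ be the Gaussian free field with covariance $(1-\Delta)^{-1}$.

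Fix a smooth nonincreasing function $\rho$ with $\rho=1$ on $[0,9/10]$ and $\rho=0$ on $[1,\infty)$. Let $C_t$ be the Fourier multiplier with symbol $\rho(\langle k\rangle/t)^2\langle k\rangle^{-2}$, and let $C_t(x)$ be its kernel. Put $\dot C_t=\partial_tC_t$ and $J_t=\dot C_t^{1/2}$. Since $C_t=0$ for $t\le1$, we start time at $1$. For a cylindrical Brownian motion $X$ on $L^2(\Lambda)$, set
$$W_t=\int_1^tJ_s\,dX_s,\qquad I_t(u)=\int_1^tJ_su_s\,ds .$$
Both lie in the finite-dimensional space $\mathcal T_t$ of real trigonometric polynomials with frequencies $|k|\le t$. The Gaussian martingale $W_t$ has covariance $C_t$. It converges almost surely in $\mathcal C^{-1/2-\varepsilon}$ to a field $W_\infty$ with law $\mu$.

At time $t$, colons denote Wick polynomials with respect to $C_t$. For example, ${:}f^3{:}=f^3-3C_t(0)f$. Fix any $\lambda>0$ and $m\in\mathbb R$, and define
$$V_t(f)=\lambda\int{:}f^4{:}+\gamma_t\int{:}f^2{:},\qquad \gamma_t=m+48\lambda^2\int C_t(x)^3\,dx .$$
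This is the usual renormalised potential $\lambda\int(f^4-a_tf^2+b_t)$, up to an additive constant that plays no role. Its $L^2$ gradient is $\nabla V_t(f)=4\lambda\,{:}f^3{:}+2\gamma_tf$.

Let $\mathbb P$ be the law of $W$ on $C([1,\infty);L^2)$, with canonical process $\omega$ and filtration $(\mathcal F_t)$. Let $\mathbb P^T$ be the probability measure proportional to $e^{-V_T(\omega_T)}\,\mathbb P$. The cutoff Φ⁴₃ measure $\nu_T$ is the law of $\omega_T$ under $\mathbb P^T$.

Finally, fix a smooth even function $\theta:\mathbb R^3\to[0,1]$ that equals $1$ on the ball of radius $1/2$ and vanishes outside the ball of radius $2/3$. Let $\theta_T$ be the multiplier with symbol $\theta(k/T)$, and put
$$S_T(f)=\int{:}(\theta_Tf)^4{:}\,.$$
Powers of $\theta_Tf$ are Wick ordered with respect to the variance of $\theta_TW_\infty(0)$.

**Theorem.** *Let $0<\varepsilon<1/2$.*

**(a) The drift measure.** *The equation*
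$$\phi_t=W_t+I_t(v),\qquad v_t=-J_t\nabla V_t(\phi_t)\tag{1}$$
*has a unique global solution, which is adapted to $W$. Its law $\mathbb Q$ is the Girsanov transform*
$$\frac{d\mathbb Q}{d\mathbb P}\Big|_{\mathcal F_T}=\exp\Big(-\int_1^T(\nabla V_t(\omega_t),d\omega_t)-\frac12\int_1^T\|J_t\nabla V_t(\omega_t)\|_2^2\,dt\Big).\tag{2}$$
*The shift $I_t(v)$ converges almost surely in $\mathcal C^{1/2-\varepsilon}$, and $\sup_t\|I_t(v)\|_{\mathcal C^{1/2-\varepsilon}}$ has all moments. Thus $\phi_\infty=W_\infty+I_\infty(v)$ is a random shift of the free field.*

**(b) Absolute continuity.** *The densities $D_T=\frac{d\mathbb P^T}{d\mathbb Q}\big|_{\mathcal F_T}$ converge $\mathbb Q$-almost surely to a limit $D_\infty>0$, and*
$$\|D_T-D_\infty\|_{L^1(\mathbb Q)}\lesssim T^{-1/2+\varepsilon}.$$
*They are uniformly integrable. The measures $\nu_T$ converge weakly on $\mathcal C^{-1/2-\varepsilon}$ to the Φ⁴₃ measure*
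$$\nu(\,\cdot\,)=\mathbb E\big[D_\infty(\phi)\,\mathbf 1_{\{\phi_\infty\in\,\cdot\,\}}\big],$$
*which is equivalent to the law of $\phi_\infty$.*

**(c) Singularity.** *Almost surely, as $T\to\infty$ through the integers,*
$$T^{-1/2-\varepsilon}S_T(W_\infty)\to0,\qquad \limsup T^{-1}S_T(\phi_\infty)<0 .$$
*Hence $\mathbb Q\perp\mathbb P$, $\operatorname{Law}(\phi_\infty)\perp\mu$ and $\nu\perp\mu$.*

### Previous results

The main theorem of Barashkov and Gubinelli [BG21] says that one can choose an adapted drift for which the $D_T$ are uniformly integrable. Every limit point of $\nu_T$ is then absolutely continuous with respect to the shifted free field. They also prove that this shifted field, and hence $\nu$, is singular with respect to $\mu$.

Their proof imports the cutoff-uniform coercivity estimate of [BG20], which rests on paracontrolled calculus and renormalised resonant products. Their drift contains a paraproduct, a large starting scale and an auxiliary Wick power of high degree. Uniform integrability comes from a localised $L^p$ estimate, and singularity needs a further variational argument. I know of no other proof of the absolute continuity statement for Φ⁴₃. Analogous shifted measures were built for Hartree interactions by Bringmann [Br], and for Φ³₃ by Oh, Okamoto and Tolomeo [OOT].

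For singularity alone, there is a short argument of Hairer, developed by Hairer, Kusuoka and Nagoji [HKN]. It takes the solution theory of the dynamical Φ⁴₃ equation as input. A direct variational proof of singularity for Φ³₃ is in [OOT].

### What is new

For the drift (1), the density $D_T$ is proportional to $\exp\int_1^TR_t(\omega_t)\,dt$, where
$$R_t(f)=\tfrac12\|J_t\nabla V_t(f)\|_2^2-\dot\gamma_t\int{:}f^2{:}\,.\tag{3}$$
Differentiating in $T$ reduces the $L^1$ convergence of $D_T$ to an estimate at a single cutoff: for some constants $r_T$,
$$\int|R_T-r_T|\,d\nu_T\lesssim T^{-3/2+\varepsilon}.\tag{4}$$
The right side is integrable with room to spare. We therefore need a variational bound only up to an error $T^\varepsilon$, and at that precision logarithmic divergences can be ignored.

This removes the paraproducts, commutators and resonant products, as well as the auxiliary drift and the localised $L^p$ estimate. The mass counterterm is used in one line, through $|\cos x-1|\le|x|$. The concentration lemma behind (4) also proves singularity.

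The drift is not the one chosen in [BG21]. In both constructions the shift solves an integral equation whose coefficients are polynomials in the free field. Here the drift is a cubic polynomial of the current state. The positivity of $D_\infty$ and the strong convergence of $D_T$, with a rate, go beyond [BG21].

Several ingredients are borrowed:

- The variational method and the first-order shift $Y$ below come from [BG20], and the statistic $S_T$ from [BG21].
- Playing a slowly diverging stability bound against a power gain is the idea of Nelson's construction in two dimensions [Ne].
- The function $R_t$ is the error made by $V_t$ in Polchinski's equation. Drifts built from exact or approximate solutions of that equation appear in [BBD, GM, Me].
- Using a Poincaré inequality in place of diagrams is in the spirit of [LOTT].

## 2. Notation and standard tools

Constants, written $c$ or hidden in $\lesssim$, never depend on the time or the cutoff. For random variables $A_t$, we write
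$$A_t\preceq t^\sigma\quad\text{if}\quad(\mathbb E|A_t|^q)^{1/q}\lesssim_{q,\varepsilon}t^{\sigma+\varepsilon}\quad\text{for all }1\le q<\infty,\ \varepsilon>0,\ t\ge1 .$$
Such bounds can be multiplied, by Hölder's inequality, and integrated, by Minkowski's inequality. In particular, $A_t\preceq t^{-1}$ implies $\int_1^tA_s\,ds\preceq1$. If $A_t\preceq t^\sigma$ with $\sigma<-1$, then $\int_1^\infty|A_t|\,dt$ has all moments.

Write $\|f\|_p$ for the $L^p(\Lambda)$ norm, and put
$$\|f\|_{s,p}=\|(1-\Delta)^{s/2}f\|_p,\qquad\|f\|_*=\|f\|_{1/2,3},\qquad|u|_t^2=\int_1^t\|u_s\|_2^2\,ds .$$
Besides Itô's formula and Girsanov's theorem, we use the following general facts.

**Wick calculus** [Ja]. Wick monomials obey the binomial formula under shifts, and
$${:}f(x)^a{:}\;{:}f(x+h)^b{:}=\sum_jj!\binom aj\binom bjC_t(h)^j\,{:}f(x)^{a-j}f(x+h)^{b-j}{:}\,.\tag{5}$$
The processes ${:}W_t^n{:}$ are martingales, with $d\,{:}W_t^n{:}=n\,{:}W_t^{n-1}{:}\,dW_t$.

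**Hypercontractivity** [Ja]. On a fixed finite sum of Wiener chaoses, all moments are controlled by the second. So a spatially stationary field $\xi$ in such a sum satisfies
$$(\mathbb E\|\xi\|_{s,p}^q)^{1/q}\lesssim(\mathbb E\|\xi\|_{s,2}^2)^{1/2}\qquad(p,q<\infty).\tag{6}$$

**Gaussian Poincaré inequality** [NP]. Let $F$ be a function of $(X_s)_{s\le t}$ in a finite sum of chaoses. Let $\partial_w$ denote the Malliavin derivative in the direction $\int_1^\cdot w_s\,ds$. Then $\operatorname{Var}F\le\mathbb E\sup_{|w|_t\le1}|\partial_wF|^2$.

**Boué–Dupuis formula** [BD, Üs]. If $F:\mathcal T_T\to\mathbb R$ is continuous, bounded below and of polynomial growth, then
$$-\log\mathbb E e^{-F(W_T)}=\inf_u\mathbb E\big[F(W_T+I_T(u))+\tfrac12|u|_T^2\big].\tag{7}$$
The infimum is over progressively measurable $u$ with $\mathbb E|u|_T^2<\infty$.

**Sobolev, Leibniz and Bernstein inequalities** (see [BO, BOZ] for the first two). We have
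$$\|f\|_6\lesssim\|f\|_*\lesssim\|f\|_{H^1},\qquad\|f\|_{1/2,12/5}\lesssim\|f\|_{H^{3/4}}\le\|f\|_2^{1/4}\|f\|_{H^1}^{3/4}.\tag{8}$$
For $s>0$ and exponents in $(1,\infty)$ with $1/r=1/p_1+1/q_1=1/p_2+1/q_2$,
$$\|fg\|_{s,r}\lesssim\|f\|_{s,p_1}\|g\|_{q_1}+\|g\|_{s,p_2}\|f\|_{q_2}.\tag{9}$$
For $f\in\mathcal T_t$ and $0<s<1$, we have $\|f\|_\infty\lesssim t^{3/p}\|f\|_p$ and $\|f\|_{\mathcal C^s}\lesssim t^s\|f\|_\infty$.

We also record the basic properties of the cutoff. The symbol of $\dot C_t$ is $t^{-3}\psi(\langle k\rangle/t)$, where $\psi(r)=-2\rho(r)\rho'(r)/r$ is smooth and supported in $[9/10,1]$. Poisson summation gives $|\dot C_t(x)|\lesssim(1+t|x|)^{-5}$, where $|x|$ is the distance to $0$ in $\Lambda$. Hence
$$|C_t(x)|\lesssim t,\qquad\int(1+t|x|)\,|\dot C_t(x)|\,dx\lesssim t^{-3},\qquad\|J_tf\|_2\lesssim t^{-3/2}\|f\|_2 .\tag{10}$$
The Cauchy–Schwarz inequality in time, applied to each Fourier mode, gives
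$$\|I_t(u)\|_{H^1}\le|u|_t .\tag{11}$$

## 3. Gaussian bounds

A *monomial of degree $n$* is a field $\xi(x)={:}W_t(x+h_1)\cdots W_t(x+h_n){:}$ with $h_i\in\Lambda$.

**Lemma 1.** *Let $\xi$ be a monomial of degree $n$, let $a$ be an integer with $0\le a\le\min(n,3)$, and let $p<\infty$. Then, uniformly in the $h_i$,*
$$\|\xi\|_{-a/2,\,p}\preceq t^{(n-a)/2}.$$
*Also $\gamma_t\preceq1$.*

*Proof.* The translations contribute only phases in Fourier space. So Wick's theorem gives $\mathbb E\|\xi\|_{-a/2,2}^2\le n!\,\Sigma_{n,a}$, where
$$\Sigma_{n,a}=\sum_{|k_1|,\dots,|k_n|\le t}\langle k_1+\dots+k_n\rangle^{-a}\prod_i\langle k_i\rangle^{-2}.$$
Clearly $\Sigma_{n,0}\lesssim t^n$. For $1\le a\le3$, the inequality $\langle q\rangle\le2\max(\langle k\rangle,\langle k+q\rangle)$ yields
$$\langle k\rangle^{-2}\langle k+q\rangle^{-a}\lesssim\langle q\rangle^{1-a}\big(\langle k\rangle^{-3}+\langle k+q\rangle^{-3}\big).$$
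The sum of the bracket over $|k|\le t$ is $O(\log2t)$, uniformly in $q$. Thus $\Sigma_{n,a}\lesssim\log(2t)\,\Sigma_{n-1,a-1}$, and so $\Sigma_{n,a}\lesssim t^{n-a}(\log2t)^a$. Now apply (6). Finally, $0\le\int C_t^3\le\Sigma_{2,2}$. ∎

Define the first-order drift, shift and field by
$$y_t=-4\lambda J_t\,{:}W_t^3{:},\qquad Y_t=I_t(y),\qquad\Phi_t=W_t+Y_t .$$

**Lemma 2.** *For all $p<\infty$,*
$$\|Y_t\|_{1/2,p}\preceq1,\qquad\|\Phi_t\|_\infty\preceq t^{1/2},\qquad\|{:}W_t^2{:}\,\dot Y_t\|_{-1/2,2}\preceq t^{-1}.$$

*Proof.* We have $\dot Y_t=-4\lambda\dot C_t\,{:}W_t^3{:}$, so $\|\dot Y_t\|_{1/2,2}\lesssim t^{-5/2}\|{:}W_t^3{:}\|_2\preceq t^{-1}$. Apply (6) and integrate to get the first bound. The second follows from $\|\Phi_t\|_p\preceq t^{1/2}$ and Bernstein's inequality with $p$ large.

By (5), the product ${:}W_t^2{:}\,\dot Y_t$ is a linear combination of the fields $\int\dot C_t(h)C_t(h)^j\xi_{j,h}\,dh$ for $j=0,1,2$. Here $\xi_{j,h}$ is a monomial of degree $5-2j$. By (10) and Lemma 1 with $a=1$, each of these fields has norm $\preceq t^{j-3}t^{2-j}=t^{-1}$. ∎

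## 4. The drift measure

**Lemma 3.** *Equation (1) has a unique global solution, and $\|\phi_t-\Phi_t\|_{H^1}\preceq1$.*

*Proof.* On $[1,T]$, equation (1) is an ordinary differential equation for $\phi-W$ in $\mathcal T_T$, with locally Lipschitz right side. It has a unique solution up to explosion. This solution is adapted to $W$, and $\phi_t\in\mathcal T_t$. We apply the same $L^4$ energy estimate twice.

*Step 1: the field $\phi$.* Fix $p\ge2$. Put $U_t=p+\lambda\|\phi_t\|_4^4$ and $g_t=4\lambda J_t(\phi_t^3)$. By (10) and Lemma 1, $\|v_t+g_t\|_2\lesssim\|\phi_t\|_2$. Itô's formula gives
$$dU_t=(g_t,dX_t)+\big[(g_t,v_t)+6\lambda\dot C_t(0)\|\phi_t\|_2^2\big]dt,$$
and the bracket is at most $-\frac12\|g_t\|_2^2+cU_t^{1/2}$.

Since $U\ge p$, the negative term absorbs the Itô correction $\frac12p(p-1)U^{p-2}\|g\|_2^2$ for $U^p$. So the drift of $U^p$ is at most $cpU^{p-1/2}$. Stop $U$ when it reaches a level $n$, and let $H$ be the supremum over $[1,t]$ of the $p$-th moment of the stopped process. Then
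$$H\le p^p+cp\,t\,H^{1-1/(2p)},$$
so $H\lesssim t^{2p}$ uniformly in $n$. Thus there is no explosion, and $\|\phi_t\|_4\preceq t^{1/2}$.

*Step 2: the remainder.* Put $\ell=v-y$ and $K=I(\ell)=\phi-\Phi$. Then $\ell=-J(4\lambda K^3+B)$, where
$$B=4\lambda\big(3\,{:}W^2{:}\,Y+3WY^2+Y^3\big)+2\gamma\Phi+\big(12\lambda\,{:}\Phi^2{:}+12\lambda\Phi K+2\gamma\big)K .$$
Step 1 and Lemma 2 give $\|\Phi_tK_t\|_4\le\|\Phi_t\|_\infty\|K_t\|_4\preceq t$. Also ${:}\Phi^2{:}={:}W^2{:}+2WY+Y^2$. So Lemmas 1 and 2 yield
$$\|B_t\|_2\le tA_t(1+\|K_t\|_4)\quad\text{with }A_t\preceq1.$$
Moreover,
$$\frac d{dt}\lambda\|K\|_4^4=(4\lambda J(K^3),\ell)=-\|\ell\|_2^2-(JB,\ell)\le-\tfrac12\|\ell\|_2^2+\tfrac12\|JB\|_2^2 .$$
Hence $N_t=1+\lambda\|K_t\|_4^4+\frac12|\ell|_t^2$ satisfies $\dot N_t\lesssim t^{-1}A_t^2N_t^{1/2}$. Integrating gives $N_t^{1/2}\preceq1$, and (11) completes the proof. ∎

**Proof of Theorem (a).** By Bernstein's inequality and (8), $\|K_t\|_\infty\lesssim t^{1/2}\|K_t\|_{H^1}$. Hence $\|\phi_t\|_\infty\preceq t^{1/2}$ and $\|\nabla V_t(\phi_t)\|_\infty\preceq t^{3/2}$. By (10),
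$$\|J_tv_t\|_{\mathcal C^{1/2-\varepsilon}}\lesssim t^{1/2-\varepsilon}\|\dot C_t\nabla V_t(\phi_t)\|_\infty\preceq t^{-1-\varepsilon}.$$
Integrating over $[1,\infty)$ proves the claims about the shift.

To prove (2), multiply the drift by a smooth compactly supported function of $\|\phi_t\|_2$ that equals $1$ on $[0,n]$. The modified drift is bounded and Lipschitz for $t\le T$, so Girsanov's theorem gives the density of the modified law. On the event $\{\sup_{t\le T}\|\omega_t\|_2<n\}$, the modification changes neither the law nor the exponential. These events exhaust path space as $n\to\infty$. ∎

Since the Wick powers are martingales and $V_1(W_1)=0$, Itô's formula reads
$$V_T(W_T)=\int_1^T(\nabla V_t(W_t),dW_t)+\int_1^T\dot\gamma_t\int{:}W_t^2{:}\;dt .$$
Use this to eliminate the stochastic integral from (2). With $R_t$ as in (3), we obtain the basic identity
$$e^{-V_T(\omega_T)}\,d\mathbb P=\exp\Big(\int_1^TR_t(\omega_t)\,dt\Big)\,d\mathbb Q\qquad\text{on }\mathcal F_T.\tag{12}$$

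## 5. Concentration of $R_t$ and $S_t$

Put $r_t=\mathbb ER_t(\Phi_t)$ and $s_t=\mathbb ES_t(\Phi_t)$. Whenever $S_t$ appears, we assume $t\ge2$. Then $\rho(\langle k\rangle/t)=1$ wherever $\theta(k/t)\ne0$, so $\theta_tJ_s=0$ for $s\ge t$. In particular,
$$\theta_tW_\infty=\theta_tW_t,\qquad\theta_t\phi_\infty=\theta_t\phi_t.\tag{13}$$

**Lemma 4.** *There are random variables $A_t\preceq1$ such that, simultaneously for all $g\in\mathcal T_t$,*
$$|R_t(\Phi_t+g)-r_t|\le t^{-3/2}A_t(1+\|g\|_{H^1})^6,$$
$$|S_t(\Phi_t+g)-s_t|\le t^{1/2}A_t(1+\|g\|_{H^1})^6 .$$

*Proof.* Consider deterministic polynomials $P_t$ on $\mathcal T_t$ of degree at most $6$. Say that they have *order* $\sigma$ if, for some $A_t\preceq t^\sigma$,
$$|(\nabla P_t(W_t+z),g)|\le A_t(1+\|z\|_*)^5\|g\|_{H^1}\qquad\text{for all }z,g\in\mathcal T_t.\tag{14}$$
We show that $R_t$ has order $-3/2$ and $S_t$ has order $1/2$. We then deduce the lemma from (14).

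*Step 1: monomials.* Let $n\in\{4,6\}$ and $1\le j\le n$, and let $\xi$ be a monomial of degree $n-j$. We claim that, for some $A_t\preceq t^{(n-3)/2}$ and all $z_i\in\mathcal T_t$,
$$\Big|\int\xi z_1\Big|\le A_t\|z_1\|_{H^1}\quad(j=1),\qquad\Big|\int\xi z_1\cdots z_j\Big|\le A_t\prod_i\|z_i\|_*\quad(j\ge2).\tag{15}$$

- For $j=1$, use Lemma 1 with $a=2$.
- For $j=2$, use Lemma 1 with $a=1$. By (8) and (9), $\|z_1z_2\|_{1/2,2}\lesssim\|z_1\|_*\|z_2\|_*$.
- For $j\ge3$, use Hölder's inequality, $\|z_i\|_6\lesssim\|z_i\|_*$ and $\|\xi\|_6\preceq t^{(n-j)/2}$. When $j=6$, we have $\xi=1$.

By the binomial formula and (15), the polynomial
$$f\mapsto\int{:}f(x+h_1)\cdots f(x+h_n){:}\,dx\tag{16}$$
has order $(n-3)/2$, uniformly in the $h_i$. Integrating (16) against a signed measure in $(h_1,\dots,h_n)$ with total variation $\preceq t^\beta$ adds $\beta$ to the order.

*Step 2: the orders of $S_t$ and $R_t$.* The kernel of $\theta_t$ is bounded in $L^1$, by Poisson summation. By (13) and the multilinearity of Wick products, $S_t$ is the integral of (16), with $n=4$, against four copies of this kernel. So $S_t$ has order $1/2$.

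For $R_t$, write $f_h=f(\cdot+h)$ and expand (3) using (5):
$$R_t(f)=\int dh\,\dot C_t(h)\int\Big[8\lambda^2\,{:}f^3f_h^3{:}+72\lambda^2C_t(h)\,{:}f^2f_h^2{:}+8\lambda\gamma_t\,{:}f^3f_h{:}\Big]+(f,M_tf)+\text{const}.$$
By (10) and Step 1, the three terms in the bracket have orders $-3+\frac32$, $-2+\frac12$ and $-3+\frac12$. Each is at most $-3/2$.

Because $\dot\gamma_t=144\lambda^2\int\dot C_tC_t^2$, the quadratic part $M_t$ is the multiplier with symbol
$$\widehat M_t(k)=144\lambda^2\!\int\!\dot C_t(h)C_t(h)^2\big(\cos(k\cdot h)-1\big)\,dh+24\lambda\gamma_t\!\int\!\dot C_tC_t+2\gamma_t^2\,t^{-3}\psi(\langle k\rangle/t).$$
This is the only place where the exact value of $\dot\gamma_t$ matters. From $|\cos(k\cdot h)-1|\le|k||h|$ and (10), we get $|\widehat M_t(k)|\lesssim t^{-2+\varepsilon}\langle k\rangle$. Hence
$$|(W_t+z,M_tg)|\lesssim t^{-2+\varepsilon}(\|W_t\|_2+\|z\|_*)\|g\|_{H^1}.$$
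Since $\|W_t\|_2\preceq t^{1/2}$, the quadratic part also has order $-3/2$. So $R_t$ has order $-3/2$.

*Step 3: from order to concentration.* Let $P_t$ have order $\sigma$. Integrate (14) along the segment from $z=Y_t$ to $z=Y_t+g$, and use $\|Y_t\|_*\preceq1$. This gives
$$|P_t(\Phi_t+g)-P_t(\Phi_t)|\le A_t'(1+\|g\|_{H^1})^6\quad\text{with }A_t'\preceq t^\sigma .$$

It remains to show that $P_t(\Phi_t)-\mathbb EP_t(\Phi_t)\preceq t^\sigma$. We have
$$\partial_w\Phi_t=I_t(w+\partial_wy),\qquad\partial_wy_s=-12\lambda J_s\big({:}W_s^2{:}\,I_s(w)\big).$$
By (8), (10) and (11), $\|\partial_wy_s\|_2\lesssim s^{-3/2}\|{:}W_s^2{:}\|_3\,|w|_t$ for $s\le t$. Therefore
$$\sup_{|w|_t\le1}\|\partial_w\Phi_t\|_{H^1}^2\lesssim1+\int_1^ts^{-3}\|{:}W_s^2{:}\|_3^2\,ds\preceq1 .$$
The chain rule and (14) with $z=Y_t$ now give $\sup_{|w|_t\le1}|\partial_wP_t(\Phi_t)|\preceq t^\sigma$. By the Poincaré inequality, $\operatorname{Var}P_t(\Phi_t)\lesssim t^{2\sigma+\varepsilon}$. Since $P_t(\Phi_t)$ lies in the chaoses of degree at most $18$, hypercontractivity gives the higher moments. ∎

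Combining Lemmas 3 and 4, we obtain
$$R_t(\phi_t)-r_t\preceq t^{-3/2},\qquad S_t(\phi_t)-s_t\preceq t^{1/2}.\tag{17}$$

## 6. The estimate under the cutoff measure

**Lemma 5.** *Estimate (4) holds for every $\varepsilon>0$.*

*Proof.* Fix $T$. Fields without a time index are evaluated at $T$. Write the control in (7) as $u=y+\ell$, and put
$$K_t=I_t(\ell),\qquad Z_t=Y_t+K_t,\qquad N=1+\lambda\|Z\|_4^4+\tfrac12|\ell|_T^2 .$$
We will apply (7) to $V_T$ and to $V_T-F$, where $F$ has at most linear growth. Both are bounded below by $\frac\lambda2\|\cdot\|_4^4$ minus a constant depending on $T$. So only controls with $\mathbb EN<\infty$ matter. Define
$$\mathcal J(\ell)=\mathbb E\big[V_T(W+Z)+\tfrac12|u|_T^2+\tfrac12|y|_T^2\big],$$
which is the cost in (7) plus a term that does not depend on $\ell$.

*Step 1: expansion.* Let $H$ be adapted and absolutely continuous, with $H_1=0$. Fubini's theorem and the martingale property give
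$$\mathbb E({:}W_T^n{:},H_T)=\mathbb E\int_1^T({:}W_t^n{:},\dot H_t)\,dt.\tag{18}$$
We use this only for $H=Z$ and $H=Y^2+2YK$. These are affine in $\ell$, with coefficients that have all moments, so Fubini's theorem applies.

The first choice gives $4\lambda\mathbb E({:}W^3{:},Z)=-\mathbb E\int_1^T(y_t,u_t)\,dt$. This term combines with $\frac12|u|_T^2+\frac12|y|_T^2$ to form $\frac12|\ell|_T^2$. Since $\mathbb EV_T(W)=0$, the binomial formula yields
$$\mathcal J(\ell)=\mathbb EN-1+\mathbb E\big[6\lambda({:}W^2{:},Z^2)+4\lambda(W,Z^3)+2\gamma_T(W,Z)+\gamma_T\|Z\|_2^2\big].\tag{19}$$

*Step 2: the last expectation in (19) is $O(T^\varepsilon(\mathbb EN)^{15/16})$.* Let $A$ denote random variables $\preceq1$ that do not depend on $\ell$ and may change from line to line. By Lemma 2, (8) and (11),
$$\|Z\|_4+\|K\|_4\le AN^{1/4},\qquad\sup_{t\le T}\|K_t\|_{H^1}\lesssim N^{1/2},\qquad\|Z\|_{1/2,12/5}\le AN^{7/16}.$$
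Duality, Lemma 1 and the Leibniz rule (9) then give
$$\begin{aligned}
|(W,Z^3)|&\le\|W\|_{-1/2,12}\|Z^3\|_{1/2,12/11}\le A\|Z\|_4^2\|Z\|_{1/2,12/5}\le AN^{15/16},\\
|({:}W^2{:},K^2)|&\le\|{:}W^2{:}\|_{-1,4}\|K^2\|_{1,4/3}\le A\|K\|_4\|K\|_{H^1}\le AN^{3/4},\\
|\gamma_T|\big(|(W,Z)|+\|Z\|_2^2\big)&\le A\big(\|Z\|_{1/2,12/5}+\|Z\|_4^2\big)\le AN^{1/2}.
\end{aligned}$$
By Hölder's inequality, the expectations of these terms obey the claimed bound.

The remaining term involves $Z^2-K^2=Y^2+2YK$, whose time derivative is $2\dot Y_tZ_t+2Y_tJ_t\ell_t$. By (18),
$$\mathbb E({:}W^2{:},Z^2-K^2)=2\,\mathbb E\int_1^T\Big[({:}W_t^2{:}\,\dot Y_t,Z_t)+\big(J_t({:}W_t^2{:}\,Y_t),\ell_t\big)\Big]dt .$$
For the first summand, Lemma 2 gives $\|{:}W_t^2{:}\,\dot Y_t\|_{-1/2,2}\preceq t^{-1}$, while $\|Z_t\|_{1/2,2}\lesssim\|Y_t\|_{1/2,2}+N^{1/2}$. For the second, use $\|J_t({:}W_t^2{:}\,Y_t)\|_2^2\preceq t^{-1}$ and the Cauchy–Schwarz inequality in time. The integral is therefore at most $AN^{1/2}$ in absolute value. This proves the claim.

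By Young's inequality, after renaming $\varepsilon$, we conclude that
$$\mathcal J(\ell)\ge\tfrac12\mathbb EN-cT^\varepsilon\quad\text{for all }\ell,\qquad\mathcal J(0)\le cT^\varepsilon.\tag{20}$$
The second bound holds because $N\preceq1$ when $\ell=0$.

*Step 3: conclusion.* Let $F=|T^{3/2}(R_T-r_T)|^{1/6}$, a continuous function of at most linear growth on $\mathcal T_T$. Since $W+Z=\Phi+K$, Lemma 4 gives $F(W+Z)\le AN^{1/2}$. By (7) and (20),
$$\begin{aligned}
L:=\log\int e^F\,d\nu_T&=\inf_\ell\mathcal J(\ell)-\inf_\ell\big[\mathcal J(\ell)-\mathbb EF(W+Z)\big]\\
&\le cT^\varepsilon+\sup_{x\ge0}\big[cT^\varepsilon x^{1/2}-\tfrac12x\big]\lesssim T^{2\varepsilon}.
\end{aligned}$$
Since $(F-L)_+^6\le6!\,e^{F-L}$, we have $\|F\|_{L^6(\nu_T)}\le L+(6!)^{1/6}$. Raising this to the sixth power and renaming $\varepsilon$ gives (4). ∎

## 7. End of the proof

**Proof of Theorem (b).** Put
$$G_T=\exp\int_1^T\big(R_t(\omega_t)-r_t\big)\,dt,\qquad z_T=\mathbb E_{\mathbb Q}G_T .$$
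By (12), $D_T=G_T/z_T$ and $z_T=e^{-\int_1^Tr_t\,dt}\,\mathbb Ee^{-V_T(W_T)}$. So $z_T$ is positive. It is locally bounded because $V_T$ is bounded below, locally uniformly in $T$.

We have $\dot G_t=(R_t(\omega_t)-r_t)G_t$, and the law of $\omega_t$ under $D_t\,\mathbb Q$ is $\nu_t$. So Lemma 5 gives, for $T\le T'$,
$$\|G_{T'}-G_T\|_{L^1(\mathbb Q)}\le\int_T^{T'}z_t\int|R_t-r_t|\,d\nu_t\,dt\lesssim\int_T^{T'}z_t\,t^{-3/2+\varepsilon}\,dt.\tag{21}$$
In particular, $z$ is locally Lipschitz and $|\partial_t\log z_t|\lesssim t^{-3/2+\varepsilon}$. Hence $z_T$ converges to a limit in $(0,\infty)$.

Returning to (21), we see that $G_T$ converges in $L^1(\mathbb Q)$ at rate $T^{-1/2+\varepsilon}$. The same rate then holds for $z_T$ and $D_T$. The map $T\mapsto D_T$ is continuous from $[1,\infty]$ to $L^1(\mathbb Q)$. Its range is compact, and therefore uniformly integrable.

By (17), $\int_1^\infty|R_t(\omega_t)-r_t|\,dt<\infty$ holds $\mathbb Q$-almost surely. So $D_T$ also converges almost surely, and its limit $D_\infty$ is strictly positive.

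Finally, let $f$ be bounded and continuous on $\mathcal C^{-1/2-\varepsilon}$. By part (a), $\phi_T\to\phi_\infty$ almost surely in this space. Thus
$$\int f\,d\nu_T=\mathbb E[D_T(\phi)f(\phi_T)]\to\mathbb E[D_\infty(\phi)f(\phi_\infty)] .$$
Since $D_\infty>0$, the limit $\nu$ is equivalent to the law of $\phi_\infty$. ∎

**Proof of Theorem (c).** Recall that $S_T$ is an integral of the polynomials (16), with $n=4$, against a measure of bounded total variation. So (13), Lemma 1 with $a=3$, and (17) give
$$S_T(W_\infty)\preceq T^{1/2},\qquad S_T(\phi_\infty)-s_T\preceq T^{1/2}.$$
By Markov's inequality and the Borel–Cantelli lemma, both quantities are almost surely $o(T^{1/2+\varepsilon})$ along the integers. It remains to show that $\limsup s_T/T<0$.

Expand $s_T=\mathbb ES_T(W_T+Y_T)$ in powers of $Y_T$. The term without $Y_T$ has mean zero. By (15) and Lemma 2, the terms with at least two factors $Y_T$ contribute $O(T^{1/2+\varepsilon})$. By Wick's theorem, the linear term is
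$$4\,\mathbb E\big({:}(\theta_TW_T)^3{:},\theta_TY_T\big)=-96\lambda\int_1^T\!\!\int(\theta_TC_t)^3\,\theta_T\dot C_t\,dx\,dt=-24\lambda\int(\theta_TC_T)^4\,dx .$$
In Fourier variables,
$$\int(\theta_TC_T)^4\,dx=\sum_{k_1+\dots+k_4=0}\ \prod_{i=1}^4\frac{\theta(k_i/T)}{\langle k_i\rangle^2}\gtrsim T^9\,T^{-8}=T,$$
where we kept only the terms with $|k_1|,|k_2|,|k_3|\le T/6$. This proves both limits in (c).

The Borel set $\{f:S_T(f)/T\to0\text{ along the integers}\}$ therefore has full measure for $\mu$. It has measure zero for the law of $\phi_\infty$, and hence, by (b), for $\nu$. By (13), the event $\{S_T(\omega_T)/T\to0\}$ separates $\mathbb P$ from $\mathbb Q$ in the same way. ∎
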